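\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.0in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Hlawka's Inequality beyond Subspaces of $L_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Hlawka's inequality holds in $L_p$, and in the Schatten class $S_p$, for all $p$ in a neighborhood of $2$. In particular it holds in $L_p$ for some $p>2$, so a Banach space satisfying it need not have cotype $2$ and need not be isomorphic to a subspace of $L_1$. Both results follow from a general criterion: the inequality holds, with no loss in the constant, whenever the Bregman divergence of the norm is within a small enough factor of a squared Hilbert distance.
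\end{abstract}

\tableofcontents

\section{Introduction and main results}

A normed space is called a \emph{Hlawka space} if the quantity
\[
G(x,y,z):=\|x\|+\|y\|+\|z\|+\|x+y+z\|-\|x+y\|-\|x+z\|-\|y+z\|
\]
is nonnegative for all vectors $x,y,z$. Hlawka proved this for Euclidean spaces (see \cite{Horn}). Integrating the scalar inequality gives it for $L_1$, hence for every space that embeds isometrically in $L_1$. These include all two-dimensional real normed spaces and the spaces $L_p$ with $1\le p\le 2$ \cite{LP}. On the other hand, Witsenhausen \cite{Wits} observed that it fails in $\ell_p^3$ as soon as $p$ exceeds
\[
p_0:=\frac{\log 3}{\log (3/2)}=2.709\ldots
\]
To our knowledge it has not been decided for any $p\in(2,p_0]$ whether $L_p$ is a Hlawka space; see \cite{MN} for a survey. There is a parallel problem for the Schatten classes $S_p$. Audenaert and Kittaneh \cite{AK} asked about the least constant $C_p$, independent of the size of the matrices, such that
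\[
\|x\|_p+\|y\|_p+\|z\|_p-\|x+y+z\|_p\le C_p\sum_{\mathrm{cyclic}}\bigl(\|x\|_p+\|y\|_p-\|x+y\|_p\bigr).
\]
One always has $C_p\ge 1$, and Hlawka's inequality is the assertion $C_p=1$. Our main result treats both problems near $p=2$.

\begin{theorem}\label{thm:main}
There is an absolute constant $\eta>0$ such that if $|\frac1p-\frac12|\le\eta$ then:
\begin{itemize}
\item every real or complex space $L_p(\mu)$ is a Hlawka space, and
\item the Schatten class $S_p$ is a Hlawka space; that is, $C_p=1$.
\end{itemize}
\end{theorem}

Neyman \cite{Neym} showed that finitely many linear inequalities between norms cannot characterize the subspaces of $L_1$ isometrically. This leaves open the possibility that a Hlawka space always embeds in $L_1$ after an equivalent renorming. Theorem \ref{thm:main} rules that out.

\begin{corollary}\label{cor:iso}
There are Hlawka spaces that do not have cotype $2$, and hence are not isomorphic to a subspace of any $L_1(\mu)$.
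\end{corollary}

\begin{remark}
We do not determine the full set of exponents for which the inequality holds. The constant $\eta$ comes from a compactness argument, and we do not know whether $L_p$ is a Hlawka space for every $p\le p_0$.
\end{remark}

Only one feature of these spaces enters the proof. All spaces below are regarded as real, and $S(X)$ denotes the unit sphere of $X$.

\begin{definition}\label{def:quad}
Let $0\le\eps\le1$. A normed space $X$ is \emph{$\eps$-quadratic} if there are an odd map $J:S(X)\to S(X^*)$ with $\langle Ju,u\rangle=1$, a Hilbert space $H$, and a surjection $M:S(X)\to S(H)$, such that the functions
\[
B(v,u):=1-\langle Ju,v\rangle,\qquad d(u,v):=|Mu-Mv|
\]
satisfy
\begin{equation}\label{eqn:quad}
\frac1{1+\eps}\cdot\frac{d(u,v)^2}{2}\le B(v,u)\le(1+\eps)\cdot\frac{d(u,v)^2}{2}\qquad\text{for all }u,v\in S(X).
\end{equation}
\end{definition}

The function $B$ is the Bregman divergence of the norm, and in our examples $M$ is the Mazur map.

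\begin{theorem}\label{thm:criterion}
There is an absolute constant $\eps_0>0$ such that every $\eps_0$-quadratic space is a Hlawka space.
\end{theorem}

A direct comparison with Hilbert space proves the inequality only up to a factor $(1+\eps)^2$. Removing this factor is delicate because the Euclidean inequality is close to an equality whenever one vector is small or the three are nearly parallel. The idea is to differentiate in the direction of the smallest vector. If the other two have comparable lengths, then $G$, suitably normalized, has a positive Euclidean limit. If they do not, the comparison has to be made at many scales. Each scale costs a factor close to $1$, and we show that the resulting small losses in the exponents are harmless.

\begin{remark}
The comparison of Bregman divergences with the Mazur map, which is the content of Section \ref{sec:mazur} and of the first assertion of Lemma \ref{lem:sum}, is not claimed as new. We recall it from a recent proof that $C_p$ is finite for $1<p<\infty$, for which we cannot give a precise reference. Its ingredients are the refined Young inequality of Kittaneh and Manasrah \cite{KM} and the coupling of two spectra familiar from the proof of Klein's inequality. Our contribution is Theorem \ref{thm:criterion}, which gives the exact constant.
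\end{remark}

Section \ref{sec:mazur} deduces Theorem \ref{thm:main} and its corollary from Theorem \ref{thm:criterion}, whose proof occupies Sections \ref{sec:rays} and \ref{sec:proof}. The last section collects examples and complements.

\section{Comparison with Hilbert space}\label{sec:mazur}

In this section we assume Theorem \ref{thm:criterion} and prove Theorem \ref{thm:main}. Put $\kappa=|\frac1p-\frac12|$.

\begin{proposition}\label{prop:schatten}
If $\kappa\le\frac1{12}$, then the space of Hermitian $n\times n$ matrices with the Schatten $p$-norm is $12\kappa$-quadratic.
\end{proposition}

\begin{proof}
For real $s,t$ set $j(s)=\sgn(s)|s|^{p-1}$, $m(s)=\sgn(s)|s|^{p/2}$, and
\[
b(t,s)=\tfrac1p|t|^p+\bigl(1-\tfrac1p\bigr)|s|^p-j(s)t,\qquad e(t,s)=\tfrac12\bigl(m(t)-m(s)\bigr)^2.
\]
We claim that
\begin{equation}\label{eqn:scalar}
|b(t,s)-e(t,s)|\le6\kappa\, e(t,s).
\end{equation}
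By continuity we may assume that $\alpha=|t|^p$ and $\gamma=|s|^p$ are positive. The function
\[
f(\nu)=\nu\alpha+(1-\nu)\gamma-\alpha^\nu\gamma^{1-\nu}
\]
is concave on $[0,1]$ and vanishes at both ends, so $|f(\frac1p)-f(\frac12)|\le2\kappa f(\frac12)$. If $st>0$, then $b=f(\frac1p)$ and $e=f(\frac12)$, and the claim follows. If $st<0$, then
\[
b=2\bigl(\tfrac1p\alpha+(1-\tfrac1p)\gamma\bigr)-f(\tfrac1p),\qquad e=\alpha+\gamma-f(\tfrac12).
\]
Since $f(\frac12)\le\frac12(\alpha+\gamma)$, we get $|b-e|\le3\kappa(\alpha+\gamma)\le6\kappa e$. This proves (\ref{eqn:scalar}).

For a Hermitian matrix $u$ of norm one, define $\langle Ju,v\rangle=\tr(j(u)v)$ and $Mu=m(u)$. Then $J$ is odd, $Ju$ is a norming functional for $u$ by H\"older's inequality, and $M$ is a bijection onto the unit sphere of the Hermitian matrices with the Hilbert--Schmidt norm. Let $u=\sum s_iP_i$ and $v=\sum t_kQ_k$ be the spectral decompositions of two unit vectors. Then
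\[
B(v,u)=\sum_{i,k}\tr(P_iQ_k)\,b(t_k,s_i),\qquad \frac{d(u,v)^2}2=\sum_{i,k}\tr(P_iQ_k)\,e(t_k,s_i).
\]
The weights $\tr(P_iQ_k)$ are nonnegative and $1-6\kappa\ge(1+12\kappa)^{-1}$, so (\ref{eqn:quad}) follows from (\ref{eqn:scalar}).
\end{proof}

Now take $\eta=\eps_0/12$. For $\kappa\le\eta$, Theorem \ref{thm:criterion} gives Hlawka's inequality for Hermitian matrices of every size. The real linear map
\[
x\mapsto\begin{pmatrix}0&x\\x^*&0\end{pmatrix}
\]
multiplies Schatten $p$-norms by $2^{1/p}$, so the inequality holds for all complex matrices, and then on $S_p$ because finite rank operators are dense. Three simple functions in $L_p(\mu)$ span a space isometric to a space of diagonal matrices, so the inequality holds on $L_p(\mu)$ as well. This proves Theorem \ref{thm:main}.

For Corollary \ref{cor:iso}, take $\ell_p$ with $p>2$ and $\kappa\le\eta$. Every signed sum of $n$ distinct basis vectors has norm $n^{1/p}=o(\sqrt n)$, so this space does not have cotype $2$. Every $L_1(\mu)$ has cotype $2$ by Khintchine's inequality, and this property passes to isomorphic copies of subspaces.

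\section{Sums and rays}\label{sec:rays}

Throughout this section $X$ is $\eps$-quadratic. Our aim is to control how the nonlinear map $M$ interacts with addition. Write $\hat x=x/\|x\|$, and extend $J$, $M$, $B$ and $d$ to nonzero vectors by normalizing their arguments. Thus $d$ satisfies the triangle inequality, and
\[
d\le2,\qquad \tfrac14d(u,v)^2\le B(v,u)\le d(u,v)^2 .
\]

\begin{lemma}\label{lem:sum}
Let $x_1,\ldots,x_k$ be nonzero vectors of norms $a_1,\ldots,a_k$, and put
\[
s=\sum x_i,\qquad Y=\sum a_iMx_i,\qquad \delta=\sum a_i-\|s\|,\qquad\delta_0=\sum a_i-|Y|.
\]
Then $(1+\eps)^{-1}\delta_0\le\delta\le(1+\eps)\delta_0$. If $s$ and $Y$ are nonzero, then
\[
|Y|\cdot|Ms-\hat Y|^2\le6\eps\delta_0.
\]
\end{lemma}

\begin{proof}
For $u\in S(X)$ we have
\[
\sum a_iB(x_i,u)=\sum a_i-\langle Ju,s\rangle,\qquad \tfrac12\sum a_id(x_i,u)^2=\sum a_i-\langle Mu,Y\rangle.
\]
The minimum over $u$ of the first expression is $\delta$. Since $M$ is surjective, the minimum of the second is $\delta_0$. So (\ref{eqn:quad}) gives the first assertion. Taking $u=\hat s$ gives
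\[
\delta_0+\tfrac12|Y|\cdot|Ms-\hat Y|^2=\sum a_i-\langle Ms,Y\rangle\le(1+\eps)\delta\le(1+3\eps)\delta_0,
\]
which is the second.
\end{proof}

For the rest of the section we assume $\eps\le10^{-9}$ and put $\tau=\frac1{400}$, so that $3\sqrt\eps\le\tau/16$.

We will use Lemma \ref{lem:sum} for a unit vector $u$ and a vector $x$ of norm $r>0$. Put $U=Mu$, $V=Mx$ and $d=d(u,x)$. Let $\theta$ be the angle between $U$ and $V$, and set
\[
L_r=|U+rV|,\qquad Z_r=(U+rV)/L_r.
\]
Evaluating the second expression in the preceding proof at $\hat x$ shows that $\delta_0\le d^2/2\le 2$. Hence if $L_r\ge\frac12$, then $\|u+x\|\ge L_r-\eps\delta_0>0$ and
\begin{equation}\label{eqn:two}
\bigl|\,d(u,u+x)-|Z_r-U|\,\bigr|\le3\sqrt\eps\,d\le\frac{\tau}{16}\,d.
\end{equation}
With $U$ and $V$ fixed and $r$ increasing from $0$, the point $Z_r$ moves along a great circle from $U$ toward $V$ with speed $\sin\theta/L_r^2$. Note that $\sin\theta=d\cos(\theta/2)$.

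\begin{lemma}\label{lem:half}
Let $u$ be a unit vector.
\begin{enumerate}
\item If $\langle Ju,x\rangle\ge1-\tau$, then $d(u,u+x)\ge2^{-1.05}\,d(u,x)$.
\item If $\|x-u\|\le\tau$, then in addition $d(u,u+x)\le2^{-0.95}\,d(u,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypothesis of (1), which is implied by that of (2), gives $r\ge1-\tau$ and $B(x,u)<1$. Thus $d^2\le2(1+\eps)\le3$, that is, $\cos\theta\ge-\frac12$. It follows that $L_t^2\ge1-t+t^2\ge\frac34$ for all $t\ge0$. So (\ref{eqn:two}) applies, and the speed of $Z_t$ is at most $2d$.

The point $Z_1$ is equidistant from $U$ and $V$, so $|Z_1-U|\ge d/2$, and therefore $|Z_r-U|\ge(\frac12-2\tau)d$. Since $\frac12-3\tau>2^{-1.05}$, this proves (1).

In (2) we have $r\le1+\tau$ and $d^2\le4B(x,u)\le4\|u-\hat x\|\le8\tau$. Hence
\[
|Z_1-U|=\frac d{2\cos(\theta/4)}\le\frac d{2\sqrt{1-d^2/4}}\le\bigl(\tfrac12+\tau\bigr)d,
\]
and $|Z_r-U|\le(\frac12+3\tau)d$. Since $\frac12+4\tau<2^{-0.95}$, this proves (2).
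\end{proof}

Iterating this lemma shows that $d$ grows almost linearly along rays.

\begin{lemma}\label{lem:ray}
There are absolute constants $k_0,K_0>0$ such that for unit vectors $u,v$ and $0<\beta\le\tau$:
\begin{enumerate}
\item $d(u,u+\beta v)\le K_0\,\beta^{0.95}\,d(u,v)$, and
\item $d(u,u+\beta v)\ge k_0\,\beta^{1.05}\,d(u,v)$ provided that $\langle Ju,v\rangle\ge-\frac14$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h(t)=d(u,u+tv)$ and $d=d(u,v)$. Choose an integer $l\ge0$ such that $T=2^l\beta$ lies in $(\tau/2,\tau]$. Since $u+(u+2tv)=2(u+tv)$, Lemma \ref{lem:half} compares $h(t)$ with $h(2t)$ whenever $2t\le\tau$. Applying it $l$ times gives
\[
(\beta/T)^{1.05}\,h(T)\le h(\beta)\le(\beta/T)^{0.95}\,h(T).
\]

We estimate $h(T)$ by (\ref{eqn:two}) with $x=Tv$. For $t\le T$ we have $L_t\ge1-\tau$, so $|Z_T-U|\le2Td$ and $h(T)\le d$. This proves (1). Under the hypothesis of (2) we have $d^2\le\frac52(1+\eps)\le3$, so $\sin\theta\ge d/2$. The distance $|Z_T-U|$ is at least the distance from $Z_T$ to the line spanned by $U$, which is $T\sin\theta/L_T\ge\tau d/8$. Hence $h(T)\ge\tau d/16$, which proves (2).
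\end{proof}

\section{Quadratic spaces and Hlawka spaces}\label{sec:proof}

We now prove Theorem \ref{thm:criterion}. The quantity $G(x,y,z)$ is symmetric in the four vectors $x$, $y$, $z$, $-(x+y+z)$, and it vanishes if one of them is zero. After relabeling and scaling we may therefore assume that
\begin{equation}\label{eqn:order}
\|x+y+z\|\ge a:=\|x\|\ge\|y\|=1\ge c:=\|z\|>0 .
\end{equation}
Write $z=cw$. For any vector $\xi$, the number $\langle J(\xi+tw),w\rangle$ is a subgradient of the convex function $t\mapsto\|\xi+tw\|$ wherever $\xi+tw\ne0$, so it is the derivative almost everywhere. Consequently
\begin{equation}\label{eqn:integral}
G(x,y,z)=\int_0^cg(t)\,dt,\qquad g(t)=B(w,x+tw)+B(w,y+tw)-B(w,x+y+tw).
\end{equation}
We first treat the case where $a$ is large. We then record when the Euclidean inequality is strict, and use this to treat the case where $a$ is bounded.

\subsubsection*{The inequality holds when $a$ is large}

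The following estimate is the heart of the argument.

\begin{proposition}\label{prop:far}
There is an absolute constant $R$ with the following property. If $X$ is $\eps$-quadratic with $\eps\le10^{-9}$, then for all unit vectors $v,w$ and all $x$ with $\|x\|\ge R$,
\[
\langle J(x+v)-Jx,\,w\rangle\ge-\tfrac18\,d(v,w)^2 .
\]
\end{proposition}

\begin{proof}
Put $u=\hat x$, $\beta=1/\|x\|$, $d=d(u,v)$, and
\[
\Delta=J(x+v)-Jx=J(u+\beta v)-Ju.
\]
We will require finitely many times that $\beta$ be smaller than an absolute constant; this determines $R$.

We begin with a lower bound valid for every unit vector $w'$. We have $\langle\Delta,u\rangle=-B(u,u+\beta v)\le0$ and
\[
\langle\Delta,u+\beta w'\rangle\ge-\|u+\beta w'\|\,B(u+\beta w',u+\beta v)\ge-2\,d(u+\beta w',u+\beta v)^2 .
\]
Subtract, divide by $\beta$, and use the triangle inequality through $u$ together with Lemma \ref{lem:ray}(1). With $K_1=4K_0^2$ this gives
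\begin{equation}\label{eqn:any}
\langle\Delta,w'\rangle\ge-K_1\beta^{0.9}\bigl(d^2+d(u,w')^2\bigr).
\end{equation}

Taking $w'=-v$ shows that $\langle\Delta,v\rangle\le\frac12$. Because $J$ is odd, replacing $x$ by $x^*=-x-v$ does not change $\Delta$. Moreover $\|x^*\|\ge R-1$ and
\[
\langle Jx,v\rangle+\langle Jx^*,v\rangle=-\langle\Delta,v\rangle\ge-\tfrac12 .
\]
So we may assume that $\langle Ju,v\rangle\ge-\frac14$. Since $\langle\Delta,u+\beta v\rangle\ge0$, we have $\beta\langle\Delta,v\rangle\ge B(u,u+\beta v)$. With $k_1=k_0^2/4$, Lemma \ref{lem:ray}(2) now gives
\begin{equation}\label{eqn:along}
\langle\Delta,v\rangle\ge k_1\beta^{1.1}d^2 .
\end{equation}
Put $\rho=d(v,w)$.

\emph{Case 1: $\rho\ge\beta^{1/3}d$}. Here $d\le\beta^{-1/3}\rho$ and $d(u,w)\le2\beta^{-1/3}\rho$, so (\ref{eqn:any}) gives
\[
\langle\Delta,w\rangle\ge-5K_1\beta^{0.9-2/3}\rho^2\ge-\tfrac18\rho^2 .
\]

\emph{Case 2: $\rho<\beta^{1/3}d$}. We prolong the segment from $v$ to $w$. Choose $\Lambda=2^l$ with $\beta^{-0.3}\le\Lambda<2\beta^{-0.3}$, and put $w_i=v+2^i(w-v)$ for $0\le i\le l$. Then
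\[
1\ge\langle Jv,w_i\rangle=1-2^iB(w,v)\ge1-\Lambda\rho^2\ge1-8\beta^{2/3-0.3}\ge1-\tau .
\]
Since $v+w_{i+1}=2w_i$, Lemma \ref{lem:half}(1) gives $d(v,w_{i+1})\le2^{1.05}d(v,w_i)$. Therefore
\[
d(v,w_l)\le\Lambda^{1.05}\rho\le3\beta^{1/3-0.315}d\le d/4 .
\]
In particular $d(u,w_l)\le2d$ and $B(w_l,v)\le\frac14$. As $\|w_l\|\,(1-B(w_l,v))=\langle Jv,w_l\rangle\le1$, we also have $\|w_l\|\le2$.

Now $w=(1-\Lambda^{-1})v+\Lambda^{-1}w_l$. Applying (\ref{eqn:along}) to the first term and (\ref{eqn:any}) to the second, we obtain
\[
\langle\Delta,w\rangle\ge\bigl(\tfrac12k_1\beta^{1.1}-10K_1\beta^{1.2}\bigr)d^2\ge0. \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:far}
If $\eps\le10^{-9}$ and (\ref{eqn:order}) holds with $a\ge R+1$, then $G(x,y,z)\ge0$.
\end{corollary}

\begin{proof}
Grouping the terms of $G$ gives
\[
G(x,y,z)=\bigl(1+c-\|y+z\|\bigr)+\int_0^c\langle J(x+tw+y)-J(x+tw),\,w\rangle\,dt .
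\]
Put $\rho=d(y,w)$. By Proposition \ref{prop:far} the integral is at least $-c\rho^2/8$. By Lemma \ref{lem:sum} the first term is at least half of
\[
1+c-|My+cMw|=\frac{c\rho^2}{1+c+|My+cMw|}\ge\frac{c\rho^2}4. \qedhere
\]
\end{proof}

\subsubsection*{Strictness in Euclidean space}

For unit vectors $U,V,W$ in a Euclidean space, let $g_0$ be the integrand in (\ref{eqn:integral}) for $x=aU$, $y=V$, $w=W$. The next lemma allows $c=0$.

\begin{lemma}\label{lem:euclid}
Suppose that $0\le c\le1\le a$, that $|aU+V+cW|\ge a$, and that $U,V,W$ are not all equal. Then $\int_0^1g_0(\sigma c)\,d\sigma>0$.
\end{lemma}

\begin{proof}
First let $c>0$, and put $z=cW$ and $s=x+y+z$. The integral equals $G(x,y,z)/c$. Hlawka's identity, which is a rearrangement of $|x|^2+|y|^2+|z|^2+|s|^2=\sum_{\mathrm{cyclic}}|x+y|^2$, reads
\[
G(x,y,z)\bigl(|x|+|y|+|z|+|s|\bigr)=\sum_{\mathrm{cyclic}}\bigl(|x|+|y|-|x+y|\bigr)\bigl(|z|+|s|-|s-z|\bigr).
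\]
All factors on the right are nonnegative. If $G=0$, then for each of the vectors $x,y,z$, either it is a negative multiple of $s$ or the other two have the same direction. At most one of the three is a negative multiple of $s$, since otherwise the remaining one would be longer than $s$. So two of the three pairs consist of vectors with the same direction. This forces $U=V=W$, contrary to assumption.

Now let $c=0$. Then $U\ne-V$, and $g_0(0)=1-\langle U+V-Z,W\rangle$, where $Z$ is the direction of $aU+V$. If $U=V$, this equals $1-\langle U,W\rangle>0$. Otherwise $Z$ makes angles $\alpha,\gamma>0$ with $U$ and $V$, where $\alpha+\gamma<\pi$, and
\[
|U+V-Z|^2=1-8\sin\frac\alpha2\,\sin\frac\gamma2\,\cos\frac{\alpha+\gamma}2<1. \qedhere
\]
\end{proof}

\subsubsection*{The inequality holds when $a$ is bounded}

Suppose that Theorem \ref{thm:criterion} is false. Then there is a sequence of $\eps$-quadratic spaces with $\eps\to0$, each containing vectors that satisfy (\ref{eqn:order}) and $G(x,y,z)<0$. We suppress the index of the sequence. By Corollary \ref{cor:far} we may assume $a\le R+1$. Put $U=Mx$, $V=My$ and $W=Mw$. Passing to a subsequence, we may assume that $a$, $c$ and the Gram matrix of $U,V,W$ converge. Call the limits $a_\infty$ and $c_\infty$, and realize the limiting Gram matrix by unit vectors $U_\infty,V_\infty,W_\infty\in\mathbb R^3$. By Lemma \ref{lem:sum} and (\ref{eqn:order}),
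\[
|a_\infty U_\infty+V_\infty+c_\infty W_\infty|\ge a_\infty .
\]

\emph{Case 1: $U_\infty,V_\infty,W_\infty$ are not all equal}. For all $\sigma\in(0,1)$, with at most one exception, the three vectors
\[
a_\infty U_\infty+\sigma c_\infty W_\infty,\qquad V_\infty+\sigma c_\infty W_\infty,\qquad a_\infty U_\infty+V_\infty+\sigma c_\infty W_\infty
\]
are nonzero. For the first two this holds because $\sigma c_\infty<1\le a_\infty$. The third is an affine function of $\sigma$ that is nonzero at $\sigma=1$.

For such $\sigma$, Lemma \ref{lem:sum} and (\ref{eqn:quad}) show that each of the three terms of $g(\sigma c)$ converges to the corresponding term of $g_0(\sigma c_\infty)$, where $g_0$ is formed from the limiting data. Since $|g|\le4$, dominated convergence and Lemma \ref{lem:euclid} give
\[
\frac{G(x,y,z)}c=\int_0^1g(\sigma c)\,d\sigma\longrightarrow\int_0^1g_0(\sigma c_\infty)\,d\sigma>0,
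\]
a contradiction.

\emph{Case 2: $U_\infty=V_\infty=W_\infty$}. Put $P=U-W$, $Q=V-W$ and $D=\max\{|P|,|Q|\}$, so that $D\to0$. We have $D>0$, since otherwise Lemma \ref{lem:sum} would make the norm additive on $x,y,z$ and give $G=0$.

Let $0<t\le c$, and apply Lemma \ref{lem:sum} to each of the sums $s=x+tw$, $y+tw$, $x+y+tw$. In each case $\delta_0=O(D^2)$, and $|Y|$ is the sum of the norms of the terms minus $\delta_0$. Hence $Ms=\hat Y+o(D)$, and $Ms-W$ is equal, up to $o(D)$, to
\[
P':=\frac{aP}{a+t},\qquad Q':=\frac Q{1+t},\qquad\frac{(a+t)P'+(1+t)Q'}{a+1+t},
\]
respectively. The errors are uniform in $t$. Observe that
\[
(a+1+t)^2-(a+t)^2-(1+t)^2=2a-t^2\ge1,\qquad |P'|^2+|Q'|^2\ge D^2/4 .
\]
By (\ref{eqn:quad}) and the Cauchy--Schwarz inequality we conclude that
\[
2g(t)=|P'|^2+|Q'|^2-\frac{|(a+t)P'+(1+t)Q'|^2}{(a+1+t)^2}+o(D^2)\ge\frac{D^2}{4(R+3)^2}+o(D^2).
\]
So far enough along the sequence $g$ is positive on $(0,c]$, and $G(x,y,z)>0$ by (\ref{eqn:integral}). This contradiction completes the proof of Theorem \ref{thm:criterion}.

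\section{Examples, complements, and applications}

We close by showing that some restriction on $p$ is needed on both sides of $2$, and by giving two further uses of our results.

\subsection{Exponents far from $2$}

In $\ell_p^3$, Witsenhausen's vectors $(-1,1,1)$, $(1,-1,1)$, $(1,1,-1)$ give $G=4\cdot3^{1/p}-6$, which is negative exactly when $p>p_0$. For the trace norm, the matrices
\[
x=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad y=\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad z=\begin{pmatrix}1&1\\-1&-1\end{pmatrix}
\]
give $G=(1+2+2+\sqrt{13})-(3+3+\sqrt8)<0$. By continuity $S_p$, unlike $L_p$, is not a Hlawka space for $p$ close to $1$.

\subsection{Cotype of Hlawka spaces}

For an infinite-dimensional Banach space $X$, let $q_X$ be the infimum of the exponents $q$ such that $X$ has cotype $q$. The Maurey--Pisier theorem \cite{MP} says that $X$ contains $\ell_{q_X}^n$ almost isometrically for every $n$. Hence if $X$ is a Hlawka space then so is $\ell_{q_X}$, and $q_X\le p_0$. Together with Theorem \ref{thm:main}, this shows that the supremum of $q_X$ over all Hlawka spaces lies in $(2,p_0]$. It equals the largest $p$ for which $\ell_p$ is a Hlawka space.

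\subsection{Mixed norms}

Definition \ref{def:quad} behaves well under direct sums.

\begin{proposition}
Let $X$ be $\eps$-quadratic, let $\kappa=|\frac1p-\frac12|$, and suppose that $\eps':=(1+\eps)(1+12\kappa)-1\le1$. Then $\ell_p^n(X)$ is $\eps'$-quadratic for every $n$.
\end{proposition}

\begin{proof}
For a unit vector $u=(u_i)$ take the functional $(\|u_i\|^{p-1}Ju_i)$ and the point $(\|u_i\|^{p/2}Mu_i)$ of $\ell_2^n(H)$, with zero entries where $u_i=0$. Put $s=\|u_i\|$ and $t=\|v_i\|$. The contributions of the $i$-th coordinate to $B(v,u)$ and to $d(u,v)^2/2$ are
\[
b(t,s)+s^{p-1}t\,B(v_i,u_i)\qquad\text{and}\qquad e(t,s)+(st)^{p/2}\lambda,
\]
where $\lambda=d(u_i,v_i)^2/2\in[0,2]$ and the second terms are absent if $st=0$. Replacing $B(v_i,u_i)$ by $\lambda$ changes the first expression by a factor between $(1+\eps)^{-1}$ and $1+\eps$. After this replacement both expressions are affine in $\lambda$. At $\lambda=0$ they are $b(t,s)$ and $e(t,s)$, and at $\lambda=2$ they are $b(-t,s)$ and $e(-t,s)$. So (\ref{eqn:scalar}) compares them for every $\lambda$.
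\end{proof}

It follows that $\ell_p(\ell_q)$ and $\ell_p(S_q)$ are Hlawka spaces whenever $p$ and $q$ are both close enough to $2$, in either order.

\subsection{F-nef divisors}

Hlawka's inequality also appears on the moduli space $\overline{\mathcal M}_{0,n}$ of stable pointed rational curves. Given vectors $v_1,\ldots,v_n$ with sum zero in a normed space, write $v_I=\sum_{i\in I}v_i$ and consider the real divisor class
\[
\sum_{i=1}^n\|v_i\|\,\psi_i-\sum_{\{I,I^c\}}\|v_I\|\,\Delta_{I,I^c},
\]
where the second sum runs over the boundary divisors. Its degree on the F-curve of a partition $N_1\cup N_2\cup N_3\cup N_4$ is $G(v_{N_1},v_{N_2},v_{N_3})$ (see \cite{FM}, Section 2). So Theorem \ref{thm:main} produces F-nef divisors from norms that are not averages of absolute values of linear forms. Alexeev \cite{Alex} has shown that F-nef divisors need not be nef, and we do not know whether these are.

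\begin{thebibliography}{99}

\bibitem{Alex} V. Alexeev, \emph{The F-conjecture is false}, arXiv:2612.44920.

\bibitem{AK} K. Audenaert and F. Kittaneh, \emph{Problems and conjectures in matrix and operator inequalities}, arXiv:1201.5232.

\bibitem{FM} M. Fedorchuk and A. Mellit, \emph{Symmetric and non-symmetric F-conjectures are equivalent}, arXiv:2507.12434.

\bibitem{Horn} H. Hornich, \emph{Eine Ungleichung f\"ur Vektorl\"angen}, Math. Z. \textbf{48} (1942), 268--274.

\bibitem{KM} F. Kittaneh and Y. Manasrah, \emph{Improved Young and Heinz inequalities for matrices}, J. Math. Anal. Appl. \textbf{361} (2010), 262--269.

\bibitem{LP} J. Lindenstrauss and A. Pe{\l}czy\'nski, \emph{Absolutely summing operators in $\mathcal L_p$-spaces and their applications}, Studia Math. \textbf{29} (1968), 275--326.

\bibitem{MN} D.-\c{S}. Marinescu and C. P. Niculescu, \emph{A survey of the Hornich--Hlawka inequality}, arXiv:2407.03278.

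\bibitem{MP} B. Maurey and G. Pisier, \emph{S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach}, Studia Math. \textbf{58} (1976), 45--90.

\bibitem{Neym} A. Neyman, \emph{Representation of $L_p$-norms and isometric embedding in $L_p$-spaces}, Israel J. Math. \textbf{48} (1984), 129--138.

\bibitem{Wits} H. S. Witsenhausen, \emph{Metric inequalities and the zonoid problem}, Proc. Amer. Math. Soc. \textbf{40} (1973), 517--520.

\end{thebibliography}

\end{document}
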